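# A short proof of the spectrum theorem for ultraproducts of finite sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short ZFC proof of Shelah's characterization of the sets of infinite cardinals that arise as the sizes of ultraproducts of finite sets modulo one regular ultrafilter. A single explicit model, built from finite Fubini products, replaces the transfinite construction of Boolean algebras with commuting projections. The main new ingredient is an elementary lemma on countable sets of ordinals. We also point out a gap in the earlier construction.

## 1. Introduction

For an element $a$ of a linear order, let $\|a\|$ be the number of its predecessors. The *spectrum* of the order is the set of infinite values of $\|a\|$. For an ultrafilter $D$ on $\lambda$, let $\operatorname{upf}(D)$ be the spectrum of $\omega^\lambda/D$. This is the set of infinite cardinalities of ultraproducts of finite sets modulo $D$. Recall that $D$ is *regular* if it contains sets $R_\alpha$ ($\alpha<\lambda$) such that each point lies in $R_\alpha$ for only finitely many $\alpha$.

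**Theorem.** *Let $\lambda$ be an infinite cardinal and $C$ a set of infinite cardinals. There is a regular ultrafilter $D$ on $\lambda$ with $\operatorname{upf}(D)=C$ if and only if $2^\lambda$ is the largest member of $C$ and $\mu^{\aleph_0}=\mu$ for all $\mu\in C$.*

**Previous results.** Keisler [3] posed the problem and gave a sufficient condition under GCH. Shelah proved that $\mu^{\aleph_0}=\mu$ is necessary [5] and settled the case of finite $C$ [6, VI §3]. Koppelberg [4] proved sufficiency when $C$ is also closed under countable products. The full statement is the main theorem of Shelah [7, Theorems 0.2 and 1.20], and I know of no other proof of it.

The argument of [7] builds a chain of complete Boolean algebras with commuting projections by recursion along $C$. It uses a series of extension lemmas and a further bookkeeping recursion within each successor step.

**What is new.** The statement is Shelah's and the proof is new. It has no recursion along $C$, no chain of Boolean algebras and no bookkeeping. We define one model and count its initial segments directly. The count rests on Lemma 1, which appears to be new.

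Apart from the ultrafilter lemma and basic cardinal arithmetic, we quote only three textbook facts.

- If a set of order type $\omega^\rho$ is split into finitely many parts, one part has order type $\omega^\rho$.
- Every disjoint family of nonempty open sets in a Cantor cube is countable.
- A homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra (Sikorski).

Section 6, which is not needed for the proof, shows that the construction in [7] does not omit countable products as intended. So the present proof also repairs a gap.

**Borrowed ideas.** Our model is a limit ultrapower in the sense of Keisler [2]. Fubini products along a linear order are the usual iterated ultrapowers of Gaifman and Kunen. The function $d$ in Section 2 is familiar from Todorčević's walks on ordinals. Section 5 combines Hausdorff's independent family, the translation trick for embedding $P$-spaces in extremally disconnected spaces (see Dow and van Mill [1]), and Shelah's observation that quotient algebras yield initial segments [6, Exercise VI.3.35].

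**Conventions.** We write "a.e." for "on a set in the relevant ultrafilter", and $\forall^U x$ for "for $U$-a.e. $x$". An $\omega$-valued function is *nonstandard* if it exceeds each constant a.e.

**Proof of necessity.** This direction is known, and we include it for completeness. Clearly $|\omega^\lambda/D|\le 2^\lambda$. Let the sets $R_\alpha$ witness regularity, and put $w_i=\{\alpha:i\in R_\alpha\}$. The sequences $(G\cap w_i)_{i<\lambda}$, for $G\subseteq\lambda$, are distinct in $\prod_i\mathcal P(w_i)/D$. Hence $2^\lambda\in\operatorname{upf}(D)$.

Now let $a:\lambda\to\omega\setminus\{0\}$ with $\mu=\|a/D\|$ infinite. Put $b_n=\lfloor a^{1/2^n}\rfloor$ for $n\ge1$. Since $b_n\le a<(b_n+1)^{2^n}$, we have $\|b_n/D\|=\mu$. For each $i$, all but finitely many $b_n(i)$ equal $1$, and $\prod_n b_n(i)\le a(i)$. Choose surjections of $a(i)$ onto the Cartesian product $\prod_n b_n(i)$. They induce a surjection of $\prod_i a(i)/D$ onto $\prod_n\big(\prod_i b_n(i)/D\big)$. Thus $\mu\ge\mu^{\aleph_0}$. ∎

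For sufficiency, we construct a linear order $M$ with spectrum $C$ (Sections 2–4) and make it an initial segment of a regular ultrapower (Section 5).

## 2. Finite orbits

For each ordinal $\delta$ of cofinality $\omega$, fix a cofinal set $\Lambda_\delta\subseteq\delta$ of order type $\omega$. For other $\delta$, put $\Lambda_\delta=\emptyset$. For $x<\delta$ let
$$d(x,\delta)=|\Lambda_\delta\cap x|\in\omega .$$
This is nondecreasing in $x$. If $\operatorname{cf}\delta=\omega$, it tends to infinity as $x$ tends to $\delta$.

A set of ordinals is *compact* if it contains the supremum of each of its nonempty subsets. A *similarity* is an order isomorphism $e:X\to X'$ between countable compact sets such that
$$d(e(x),e(y))=d(x,y)\qquad\text{for all }x<y\text{ in }X.$$
By compactness, similarities preserve suprema.

**Lemma 1.** *Let $\mathcal E$ be a finite set of similarities. Every connected component of the graph with edges $\{x,e(x)\}$, for $e\in\mathcal E$ and $x\in\operatorname{dom}e$, is finite.*

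*Proof.* We may assume that $\mathcal E$ is closed under inverses. For a nonempty set $K$ of ordinals, let $\deg K$ be the ordinal $\rho$ with $\omega^\rho\le\operatorname{otp}K<\omega^{\rho+1}$. Put $\deg\emptyset=-1$. The degree of a finite union is the maximum of the degrees. We prove the following statement by induction on $\rho=\deg K$.

> If $L\subseteq K$ are countable sets of ordinals and every point of $K$ is joined to $L$ by a path inside $K$, then $\deg L=\deg K$.

Components are countable, so the lemma follows by taking $K$ to be a component and $L$ one of its points.

The statement is clear for finite $K$. Let $\rho\ge1$, and suppose that $\deg L<\rho$. Put
$$F=\{\sup A: A\subseteq K,\ \operatorname{otp}A=\omega^\rho\}.$$
This is a nonempty set of ordinals of cofinality $\omega$. Every nonempty final segment of $\omega^\rho$ has type $\omega^\rho$, so $m$ distinct members of $F$ would give $\operatorname{otp}K\ge\omega^\rho\cdot m$. Hence $F$ is finite.

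For $x\in K$ below $\max F$, let $\delta(x)$ be the least member of $F$ greater than $x$, and put $r(x)=d(x,\delta(x))$. For the other $x\in K$, put $r(x)=0$. Let $K_n=\{x\in K:r(x)=n\}$. The function $r$ tends to infinity along every subset of $K$ of type $\omega^\rho$. Therefore $\deg K_n<\rho$ for each $n$.

For $e\in\mathcal E$, consider the exceptional set
$$N_e=\{x\in K\cap\operatorname{dom}e:\ e(x)\in K,\ r(e(x))\ne r(x)\}.$$
It too has degree less than $\rho$. Indeed, suppose $A\subseteq N_e$ has type $\omega^\rho$. Then $\gamma=\sup A$ and $e(\gamma)=\sup e[A]$ both belong to $F$. For all sufficiently large $x\in A$ we get
$$r(e(x))=d(e(x),e(\gamma))=d(x,\gamma)=r(x),$$
a contradiction.

Put $L'=L\cup\bigcup_e N_e$ and $\sigma=\deg L'$, so that $0\le\sigma<\rho$. A path inside $K$ from a point of $K_n$ to $L$, stopped at its first point in $L'$, stays in $K_n$. The induction hypothesis gives
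$$\deg K_n=\deg(L'\cap K_n)\le\sigma .$$

Equality with $\sigma$ holds for only finitely many $n$. Otherwise, for some $\gamma\in F$, infinitely many of the sets $\{x\in L'\cap K_n:\delta(x)=\gamma\}$ would have degree $\sigma$. These sets lie one after another, so we would have $\operatorname{otp}L'\ge\omega^{\sigma+1}$.

Finally, take $A\subseteq K$ of type $\omega^\rho$. On a nonempty final segment of $A$, the function $r$ is nondecreasing and takes only values $n$ with $\deg K_n<\sigma$. This segment is an ordered sum of $\omega$ sets of type less than $\omega^\sigma$. So its type is at most $\omega^\sigma<\omega^\rho$, a contradiction. ∎

## 3. An ultrafilter on finite sets

Assume that $C$ satisfies the conditions of the theorem. Put
$$\nu=\min C,\qquad \kappa=2^\lambda=\max C,\qquad \Omega=\kappa+1\ \text{(as an ordinal)}.$$
Note that $\nu\ge2^{\aleph_0}$. For $\xi\in\Omega$, let $\ell(\xi)$ be the least $\mu\in C$ with $\xi\le\mu$.

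For each $\mu\in C$, define a sequence $\mu[0],\mu[1],\dots$ in $C$ as follows. If $C\cap\mu$ has a strictly increasing cofinal $\omega$-sequence, choose one. Otherwise let $\mu[n]=\mu$ for all $n$. In both cases $\mu[n]\le\mu$, and $\mu[n]$ eventually exceeds each member of $C\cap\mu$.

Fix pairwise disjoint countably infinite sets $Y_\eta\subseteq\nu$ for $\eta<\nu$. Let $S$ be the set of finite subsets of $\Omega$, and put $n_\eta(s)=|s\cap Y_\eta|$ for $s\in S$.

Call a similarity $e:X\to X'$ between subsets of $\Omega$ *admissible* if $X\cap\nu=X'\cap\nu$. Such a map fixes $X\cap\nu$ pointwise. Up to admissible similarity, a countable compact $X\subseteq\Omega$ is determined by $X\cap\nu$ and the isomorphism type of the countable structure $(X,<,d)$. So **there are at most $\nu^{\aleph_0}\cdot2^{\aleph_0}=\nu$ classes** under admissible similarity.

**Lemma 2.** *There is an ultrafilter $W$ on $S$ such that each instance of the following holds for $W$-a.e. $s$.*

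- **(W1)** *Given $\xi\in\Omega$: $\xi\in s$.*
- **(W2)** *Given an admissible $e:X\to X'$: $e[s\cap X]=s\cap X'$.*
- **(W3)** *Given $\mu\in C$: $\ell(\xi)[n_0(s)]>\mu$ for all $\xi\in s$ with $\xi>\mu$.*
- **(W4)** *Given $\eta<\zeta<\nu$: $n_\eta(s)\ne n_\zeta(s)$.*

*Proof.* It suffices to satisfy finitely many instances with one $s$. Form the graph of the given similarities, and start with the union of the components of the given points $\xi$. This set is finite by Lemma 1, and it satisfies the instances of (W1) and (W2).

Adding points of $\nu$ preserves these instances and adds no point above any $\mu\in C$. Add enough points of $Y_0$ to satisfy the instances of (W3). Then add finitely many points from the relevant sets $Y_\eta$, $\eta\ne0$, to satisfy those of (W4). ∎

Let $T$ be the set of finite subsets of $\omega_1\times\Omega$. For $t\in T$, write
$$t_i=\{\xi:(i,\xi)\in t\},\qquad t|j=t\cap(j\times\Omega).$$
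A function on $T$ is *supported on* $Z$ if its value at $t$ depends only on $t\cap Z$. A *box* is a set $j\times X$, where $j<\omega_1$ and $X$ is countable and compact with $Y_0\subseteq X\subseteq\Omega$. Every countable subset of $\omega_1\times\Omega$ lies in a box.

**Lemma 3.** *There is an ultrafilter $U$ on $T$ with the following properties.*

- **(U1)** *If $A\in W$ and $j<\omega_1$, then $t_j\in A$ for a.e. $t$.*
- **(U2)** *If $A\in W$, then for a.e. $t$, all nonempty sections $t_i$ belong to $A$.*
- **(U3)** *If $j<\omega_1$ and $k:T\to\omega$ is nonstandard and depends only on $t|j$, then for every $h:S\to\omega$ we have $h(t_j)<k(t)$ a.e.*
- **(U4)** *Modulo $U$, there are at most $\nu$ countably supported functions $T\to\omega$.*

*Proof.* For $j\le\omega_1$, define an ultrafilter $U_j$ on $T$, concentrating on the subsets of $j\times\Omega$. Let $U_0$ be principal at $\emptyset$, and put
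$$B\in U_{j+1}\iff \forall^W s\ \forall^{U_j}t\quad t\cup(\{j\}\times s)\in B.$$
At a limit $j$, choose an ultrafilter $F_j$ on $j$ containing all nonempty final segments, and put
$$B\in U_j\iff \{i<j:B\in U_i\}\in F_j.$$

Two facts follow immediately by induction on $j$. First, $U_j$ satisfies (U2). Second, for $i\le j$, the ultrafilters $U_i$ and $U_j$ agree on all conditions that depend only on $t|i$.

Let $U=U_{\omega_1}$. By the second fact, (U1) and (U3) can be checked in $U_{j+1}$. There (U1) is clear. For (U3), note that for each fixed $s$ we have $h(s)<k(t)$ for $U_j$-a.e. $t$.

For (U4), choose one representative from each class under admissible similarity. Consider a function supported on a box $j\times X$, and let $e:X\to X'$ be an admissible similarity onto a representative. By (W2) and (U2), for a.e. $t$ we have $e[t_i\cap X]=t_i\cap X'$ for all $i$ simultaneously. So the function agrees a.e. with one supported on $j\times X'$. There are at most $\nu$ such sets $j\times X'$, and each supports at most $2^{\aleph_0}$ functions. ∎

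## 4. The model

For $t\in T$, give each point $(i,\xi)\in t$ the *height*
$$\ell(\xi)[n_0(t_i)]\in C.$$
Order $t$ by increasing height. Break ties by **decreasing** $i$, and then by increasing $\xi$. If $Z=j\times X$ is a box, the heights and the order on $t\cap Z$ depend only on $t\cap Z$, because $Y_0\subseteq X$.

Fix a nonprincipal ultrafilter $u$ on $\omega$. If $z_1,\dots,z_m$ lists $t$ in this order, let $u^t$ be the Fubini product on $\omega^t$:
$$B\in u^t\iff \forall^u p(z_1)\cdots\forall^u p(z_m)\quad p\in B.$$
Let $P=\bigcup_{t\in T}\omega^t$ be the set of finite partial functions from $\omega_1\times\Omega$ to $\omega$. Define an ultrafilter $V$ on $P$ by
$$B\in V\iff\forall^U t\quad B\cap\omega^t\in u^t.$$

A function $g$ on $P$ is *supported on* $Z$ if $g(p)$ depends only on $p{\restriction}Z$. **Let $M$ be the linear order of countably supported functions $P\to\omega$ modulo $V$.**

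For $z\in\omega_1\times\Omega$, let $v_z(p)=p(z)$, with value $0$ if $z\notin\operatorname{dom}p$. By (W1) and (U1), each $z$ lies in a.e. $t$. Since $u$ is nonprincipal, the $v_z$ are pairwise distinct nonstandard elements of $M$.

**Proposition 4.** *The spectrum of $M$ is $C$, and $|M|=\kappa$.*

*Proof.* For each countably supported $g:P\to\omega$, fix a box $Z$ supporting it. Given $t\in T$, let $J$ be the shortest initial segment of $t\cap Z$ such that, on $\omega^t$, the function $g$ agrees $u^t$-a.e. with a function $g_t$ of $p{\restriction}J$. Quantifiers over unused coordinates can be dropped. So $J$ depends only on $t\cap Z$, and we can choose $g_t$ depending only on $t\cap Z$.

If $J=\emptyset$, put $\beta_g(t)=0$. Otherwise let $z_g(t)$ be the last point of $J$, and let $\beta_g(t)$ be its height. In this case:

$(*)$ *On $\omega^t$, the function $g$ is $u^t$-a.e. greater than any given function of the coordinates preceding $z_g(t)$.*

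Indeed, by minimality of $J$, for a.e. choice of the preceding coordinates, $g_t$ is not $u$-a.e. constant in its last coordinate. It therefore exceeds any given number for $u$-a.e. value of that coordinate.

By $(*)$, if $f\le g$ holds $V$-a.e., then $\beta_f\le\beta_g$ holds $U$-a.e. Hence, for $\mu\in C$,
$$M_\mu=\{g\in M:\beta_g(t)\le\mu\text{ for a.e. }t\}$$
is a well-defined initial segment of $M$. Also $M_\kappa=M$. Since constants have finitely many predecessors, the following three claims prove the proposition.

**Claim A.** *$|M_\mu|\le\mu$ for every $\mu\in C$.*

Let $g\in M_\mu$ have box $Z$, and put $Z'=\{(i,\xi)\in Z:\xi\le\mu\}$. By (W3) and (U2), for a.e. $t$, every point of $t\cap Z$ of height at most $\mu$ belongs to $Z'$. So for a.e. $t$, the function $g_t$ uses only coordinates in $Z'$.

Number the finite subsets of $Z$, and let $b(t)\in\omega$ be the number of $t\cap Z$. Since $b(t)$ determines $g_t$, we have
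$$g(p)=\Phi\big(b(\operatorname{dom}p),\,p{\restriction}Z'\big)\qquad V\text{-a.e.}$$
for some function $\Phi$ into $\omega$. Its domain is the countable set of pairs consisting of an integer and a finite partial function from $Z'$ to $\omega$.

Thus $g/V$ is determined by $Z'$, $\Phi$ and $b/U$. By (U4), the number of possibilities is at most $\mu^{\aleph_0}\cdot2^{\aleph_0}\cdot\nu=\mu$.

**Claim B.** *If $g$ is nonstandard and $\mu\in C$ is least with $g\in M_\mu$, then $\|g\|\ge\mu$.*

Let $j\times X$ be the box of $g$. We find $\mu$ predecessors of $g$ using the section $t_j$.

Suppose first that $\beta_g=0$ a.e. Then $\mu=\nu$, and $g(p)=k(\operatorname{dom}p)$ a.e., where $k$ is nonstandard and depends only on $t|j$. By (U3), all the functions $p\mapsto n_\eta((\operatorname{dom}p)_j)$, for $\eta<\nu$, lie below $g$. They are countably supported, and they are distinct in $M$ by (W4) and (U1).

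Now suppose that $\beta_g(t)\in C$ a.e. By minimality of $\mu$,
$$\beta_g(t)>\mu'\ \text{ a.e.,}\qquad\text{for each }\mu'\in C\cap\mu. \tag{1}$$
We show that also
$$\mu[n_0(t_j)]\le\beta_g(t)\ \text{ a.e.} \tag{2}$$

This is clear if $\beta_g=\mu$ a.e. Otherwise $\beta_g(t)\in C\cap\mu$ a.e. The function $\beta_g$ has countable range, so (1) shows that $C\cap\mu$ has a strictly increasing cofinal $\omega$-sequence. Hence $(\mu[n])_n$ is such a sequence. Let $k(t)$ be the least $n$ with $\mu[n]>\beta_g(t)$, or $0$ if there is none. Then $k$ depends only on $t|j$ and is nonstandard by (1). By (U3), $n_0(t_j)<k(t)$ a.e., which gives (2).

Fix $\xi\le\mu$. For a.e. $t$, the point $(j,\xi)$ belongs to $t$ and has height at most $\beta_g(t)$. This follows from (1) if $\ell(\xi)<\mu$, and from (2) if $\ell(\xi)=\mu$. The first coordinate of $z_g(t)$ is less than $j$, so $(j,\xi)$ precedes $z_g(t)$ even if their heights are equal. By $(*)$, $v_{(j,\xi)}<g$ in $M$. This gives $\mu$ distinct predecessors.

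**Claim C.** *Each $\mu\in C$ is the least index for which $v_{(0,\mu)}\in M_\mu$.*

For $g=v_{(0,\mu)}$ we have $\beta_g(t)=\mu[n_0(t_0)]\le\mu$ a.e. By (W1), (W3) and (U1), this exceeds any given member of $C\cap\mu$ a.e. ∎

## 5. Passing to a regular ultrafilter

**Proposition 5.** *There is a regular ultrafilter $D$ on a set $I$ of size $\lambda$ such that $M$ is isomorphic to an initial segment of $\omega^I/D$.*

*Proof.* Let $\mathcal A$ be the algebra of subsets of $P$ with countably supported characteristic functions. Then $|\mathcal A|\le\kappa^{\aleph_0}\cdot2^{\aleph_0}=2^\lambda$, so we can choose distinct sets $G_A\subseteq\lambda$ for $A\in\mathcal A$. Put
$$I=\{(w,Q):w\subseteq\lambda\text{ finite},\ Q\subseteq\mathcal P(w)\},$$
$$R_\alpha=\{(w,Q)\in I:\alpha\in w\},\qquad E_A=\{(w,Q)\in I:G_A\cap w\in Q\}.$$
Then $|I|=\lambda$, and each point lies in only finitely many $R_\alpha$. The sets $E_A$ are independent modulo the filter generated by the $R_\alpha$. To realize a finite pattern, take $w$ containing the given $\alpha$'s and separating the given $G_A$'s, and then choose $Q$.

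Let $\mathbb B$ be the complete Boolean algebra of regular open subsets of the compact group $2^{\mathcal A}$. By independence and Sikorski's theorem, there is a homomorphism $h:\mathcal P(I)\to\mathbb B$ with
$$h(R_\alpha)=1,\qquad h(E_A)=\{x:x(A)=1\}.$$
Let $q$ be an ultrafilter of $\mathbb B$ containing all clopen neighbourhoods of the zero of the group. For $p\in P$, define $\chi_p\in2^{\mathcal A}$ by $\chi_p(A)=1\iff p\in A$. Put
$$H(E)=\{p\in P:h(E)+\chi_p\in q\}\qquad(E\subseteq I).$$
Translations are automorphisms of $\mathbb B$, so $H:\mathcal P(I)\to\mathcal P(P)$ is a homomorphism. By construction, $H(R_\alpha)=P$ and $H(E_A)=A$.

Moreover, $H$ takes its values in $\mathcal A$. Indeed, a maximal disjoint family of basic open subsets of $h(E)$ is countable, and $h(E)$ is the interior of the closure of its union. So $h(E)$ depends on countably many coordinates. Whether $p\in H(E)$ is therefore determined by the membership of $p$ in countably many sets from $\mathcal A$. The union of their supports is a countable support for $H(E)$.

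Let $D=\{E\subseteq I:H(E)\in V\}$. This ultrafilter contains every $R_\alpha$, so it is regular. Say that $f:I\to\omega$ *lifts* $g:P\to\omega$ if $H(f^{-1}\{n\})=g^{-1}\{n\}$ for all $n$. We need three observations.

1. *Every countably supported $g$ has a lift.* Put $A_n=g^{-1}\{n\}$. Let $f(i)$ be the least $n$ with $i\in E_{A_n}$, or $0$ if there is none. Then
$$H(f^{-1}\{n\})\supseteq H\Big(E_{A_n}\setminus\bigcup_{m<n}E_{A_m}\Big)=A_n.$$
The sets on the left are pairwise disjoint and the $A_n$ cover $P$, so equality holds.

2. *If $f,f'$ lift $g,g'$, then $H(\{f\le f'\})=\{g\le g'\}$.* This is checked on each set $\{g=m,\ g'=n\}=H(\{f=m,\ f'=n\})$.

3. *If $f$ lifts $g$ and $f'\le f$ everywhere, then $f'$ lifts a countably supported function.* The sets $B_m=H(f'^{-1}\{m\})$ are pairwise disjoint members of $\mathcal A$. They cover $P$, since $g^{-1}\{n\}\subseteq B_0\cup\dots\cup B_n$. So $f'$ lifts the function with value $m$ on $B_m$, which is countably supported.

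By 1 and 2, lifting defines an order embedding of $M$ into $\omega^I/D$. By 3, its range is an initial segment. ∎

**Proof of sufficiency.** Take $D$ from Proposition 5 and identify $I$ with $\lambda$. By Proposition 4, the initial segment $M$ contributes exactly $C$ to the spectrum. Any element outside $M$ has at least $|M|=2^\lambda$ predecessors. It therefore has exactly $2^\lambda$, which belongs to $C$. Thus $\operatorname{upf}(D)=C$. ∎

## 6. A remark on the earlier construction

References here are to the version of [7] dated 6 August 2018. Suppose $C$ is infinite, with first members $\lambda_0<\lambda_1<\cdots$. The construction in [7] provides a complete c.c.c. algebra $\mathbb B$, complete subalgebras $\{0,1\}=\mathbb B_0\subseteq\mathbb B_1\subseteq\cdots$, and homomorphic retractions $\pi_n:\mathbb B\to\mathbb B_n$, with the following properties.

- We have $\pi_m\pi_n=\pi_m$ for $m\le n$, and the ultrafilter is $\pi_0^{-1}\{1\}$.
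- We have $|\mathbb B_n|\le\lambda_n$, and the $\mathbb B_n$-valued integers, for $n<\omega$, together represent $\sup_n\lambda_n$ elements of the Boolean ultrapower.
- For each $n$ there is a $\mathbb B_{n+1}$-valued integer $g_n$ with $\pi_n[g_n=k]=0$ for all $k$. This is the property called "reasonable" in [7]. Brackets denote Boolean values.

These properties already force $\prod_n\lambda_n$ into the spectrum. To see this, put $c_n=[g_0=n]\in\mathbb B_1$, and let $g$ equal $g_n$ on $c_n$.

*Lower bound.* Let $f$ be $\mathbb B_m$-valued, with $m\ge1$. For $n\ge m$, we have
$$[g\le f]\wedge c_n\wedge[f=k]\le[g_n\le k],$$
and $\pi_m$ sends the right side to $0$. Hence $\pi_m[g\le f]\le c_0\vee\dots\vee c_{m-1}$, and so $\pi_0[g\le f]=0$. Thus $\|g\|\ge\sup_n\lambda_n$.

*Upper bound.* Suppose $f,f'\le g$ with Boolean value $1$, and $\pi_n[f=k]=\pi_n[f'=k]$ for all $n,k$. Put $b=[f\ne f']$. Then
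$$b\wedge c_n\wedge[g_n=m]\le\bigvee_{k\le m}\big([f=k]\mathbin{\triangle}[f'=k]\big).$$
Applying $\pi_{n+1}$ and varying $m$ gives $\pi_{n+1}(b)\wedge c_n=0$. So $\pi_1(b)\wedge c_n=0$ for every $n$. Hence $\pi_1(b)=0$, and $f=f'$ modulo the ultrafilter. Thus $\|g\|\le\prod_n|\mathbb B_n|^{\aleph_0}\le\prod_n\lambda_n$.

The Boolean ultrapower is an initial segment of the final ultrapower, so $\|g\|^{\aleph_0}=\|g\|$. It follows that $\|g\|=\prod_n\lambda_n$.

For example, under GCH with $C=\{\aleph_{n+1}:n<\omega\}\cup\{\aleph_{\omega+2}\}$, that construction also produces $\aleph_{\omega+1}$. The step that appears to fail is the finiteness assertion in Claim 1.15(B)(d), on which the proof of Claim 1.16 relies. The theorem itself is true as stated, by Sections 1–5.
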